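\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Zar{\mathfrak Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title[A short solution of the Protasov--Comfort problem]
{A short solution of the Protasov--Comfort problem on minimally almost periodic group topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dikranjan and Shakhmatov that an abelian group $G$ carries a Hausdorff minimally almost periodic group topology exactly when each subgroup $mG$ is trivial or infinite, that is, when $G$ is Zariski-connected. A single construction covers bounded and unbounded groups of all cardinalities. It uses no structure theory of abelian groups and no previously known minimally almost periodic group, and the topology it produces is metrizable. Their description of the possible von Neumann kernels of $G$ follows by a compactness argument.
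\end{abstract}

\maketitle

All groups are abelian and all group topologies are Hausdorff. We write $\N^+$ for the set of positive integers, $\T$ for $\R/\Z$, and $\|z\|$ for the distance from $z\in\T$ to $0$. For a group $G$ and $m\in\Z$, put
$$
mG=\{mg:g\in G\}\quad\text{and}\quad G[m]=\{g\in G:mg=0\},
$$
so that $G/G[m]\cong mG$. The group $G$ is \emph{bounded} if $mG=\{0\}$ for some $m\in\N^+$.

If $0\in S\subseteq G$, then $\Sigma_k(S)$ is the set of sums of $k$ elements of $S$, repetitions allowed, and $\Sigma_0(S)=\{0\}$. For sets $B_t\subseteq G$ containing $0$, the set $\sum_tB_t$ consists of the sums $\sum_tb_t$ in which $b_t\in B_t$ and all but finitely many $b_t$ are zero.

We shall use the following property of the circle:
\begin{equation}\label{arc}
\text{if }\|jz\|\le\frac14\text{ for }j=1,\dots,N,\text{ then }\|z\|\le\frac1{4N}.
\end{equation}
Indeed, otherwise the least $j$ with $j\|z\|>1/4$ satisfies $j\le N$ and $j\|z\|\le1/2$, whence $\|jz\|=j\|z\|>1/4$.

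\section{The Protasov--Comfort problem and its earlier solution}

A \emph{character} of a topological group $G$ is a continuous homomorphism $G\to\T$. The intersection $n(G)$ of the kernels of all characters is the \emph{von Neumann kernel} of $G$, and $G$ is \emph{minimally almost periodic} if $n(G)=G$.

Ajtai, Havas and Koml\'os \cite{AHK} constructed minimally almost periodic topologies on $\Z$, on the Pr\"ufer groups and on certain direct sums of cyclic groups. Protasov then asked whether every infinite group has such a topology. After Remus found a bounded counterexample, Comfort restated the question.

\begin{problem}\cite[Question 521]{Co}\label{problem}
Can every unbounded group be given a minimally almost periodic group topology?
\end{problem}

Using the $T$-sequences of Zelenyuk and Protasov \cite{ZP}, Gabriyelyan \cite{G1,G2} settled the countable case and determined which bounded groups have such a topology. On countable unbounded groups, Melleray and Tsankov \cite{MT} obtained even extremely amenable topologies, by Baire category.

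The full solution is due to Dikranjan and Shakhmatov \cite{DS}. They split the group by means of two structure theorems from \cite{DSM}. Each piece is then embedded densely in a Hartman--Mycielski group, in a power of one, or in the monothetic group of Nienhuys, according to its algebraic type. We know of no other proof of the general case.

Our proof is direct. For each generator $g$ and each $n$, we write $g=x_0+\dots+x_n$ and declare the first $n^2$ multiples of every $x_i$ to be small. This forces every character to vanish at $g$. A sum of only $n$ of these multiples omits some $x_i$, so a generic choice of the $x_i$ keeps its non-zero values away from everything chosen earlier. This makes the topology Hausdorff.

Several of the ideas involved are borrowed. Destroying characters by prescribing small elements goes back to \cite{AHK,ZP}. Shakhmatov and Ya\~nez \cite{SY} use a decomposition into generic summands, and exploit an omitted summand, in their work on subgroups of $\Q^m$. Lemma \ref{avoid} is a cardinal version of B.~H.~Neumann's covering lemma \cite{Ne}. Sorting a group by the cardinals $|mG|$ is also the idea behind the decompositions used in \cite{DS,DSM}. Our contribution is to combine these ideas in one recursion that works for every group. Apart from textbook facts, everything we use is proved below.

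\section{The necessary condition and the Zariski topology}\label{sec:necessary}

\begin{definition}
Let $G$ be a group and $\kappa$ an infinite cardinal. We call $G$ \emph{$\kappa$-large} if, for every $l\in\Z$, either $lG=\{0\}$ or $|lG|\ge\kappa$. For arbitrary $G$, the set
$$
I_\kappa=\{l\in\Z:|lG|<\kappa\}
$$
is an ideal of $\Z$, because $(l-l')G\subseteq lG-l'G$. We let $m_\kappa\ge0$ be its generator and put $G_\kappa=G[m_\kappa]$.
\end{definition}

\begin{lemma}\label{large}
The subgroup $G_\kappa$ is $\kappa$-large and has index less than $\kappa$ in $G$. Moreover, $G_\omega=G$ if and only if $G$ is $\omega$-large.
\end{lemma}

\begin{proof}
The index is $|m_\kappa G|<\kappa$. Hence $lG$ is a union of fewer than $\kappa$ cosets of $lG_\kappa$. So if $|lG_\kappa|<\kappa$, then $|lG|<\kappa$, which means that $m_\kappa$ divides $l$ and $lG_\kappa=\{0\}$. Finally, if $G$ is $\omega$-large, then the finite group $m_\omega G$ is trivial, so $G_\omega=G$. The converse is a case of the first assertion.
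\end{proof}

A subset of $G$ is \emph{unconditionally closed} if every group topology on $G$ makes it closed. Each $G[m]$ is such a set. In particular, $G_\omega$ is an unconditionally closed subgroup of finite index.

\begin{proposition}\label{necessary}
In a topological group $G$, every closed subgroup of finite index contains $n(G)$. In particular, $n(G)\subseteq G_\omega$.
\end{proposition}

\begin{proof}
The quotient by such a subgroup is finite and discrete, so its characters separate its points.
\end{proof}

The next lemma supplies all the generic choices we need.

\begin{lemma}\label{avoid}
Let $\kappa$ be an infinite cardinal, let $P$ be a coset of a subgroup of a group $E$, and let $\varphi_1,\dots,\varphi_r:E\to G$ be homomorphisms with $|\varphi_i(P)|\ge\kappa$ for all $i$. For every $F\subseteq G$ with $|F|<\kappa$, there is $x\in P$ such that $\varphi_i(x)\notin F$ for all $i$.
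\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. As $|F-F|<\kappa$, there is $y$ in the subgroup $P-P$ with $\varphi_r(y)\notin F-F$. Apply the inductive hypothesis to $\varphi_1,\dots,\varphi_{r-1}$ and the set $F\cup\bigcup_{i<r}(F-\varphi_i(y))$. This gives $x\in P$ such that $\varphi_i(x)\notin F$ and $\varphi_i(x+y)\notin F$ for all $i<r$. By the choice of $y$, the map $\varphi_r$ cannot send both $x$ and $x+y$ into $F$. One of these two points of $P$ is therefore as required.
\end{proof}

The \emph{Zariski topology} $\Zar_G$ is the coarsest topology on $G$ in which all sets $\{x\in G:lx=a\}$, with $l\in\Z$ and $a\in G$, are closed. Let $c_\Zar(G)$ be the connected component of $0$ in this topology, and call $G$ \emph{$\Zar$-connected} if $c_\Zar(G)=G$. The following fact is part of \cite[Theorem 4.6]{DSZ}.

\begin{proposition}\label{component}
$c_\Zar(G)=G_\omega$ for every group $G$.
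\end{proposition}

\begin{proof}
The finitely many cosets $b+G_\omega=\{x:m_\omega x=m_\omega b\}$ are $\Zar_G$-closed, so $G_\omega$ is clopen. A non-empty basic open subset of $G_\omega$ is defined by finitely many conditions $lx\ne a$. Those with $lG_\omega=\{0\}$ hold on all of $G_\omega$ and may be dropped. For the others, $lG_\omega$ is infinite by Lemma \ref{large}. By Lemma \ref{avoid}, any finite system of conditions of the latter kind has a solution in $G_\omega$. Thus any two non-empty open subsets of $G_\omega$ meet, and $G_\omega$ is connected.
\end{proof}

\section{Characterization of the groups with a minimally almost periodic topology}

Our construction shows that the bound in Proposition \ref{necessary} is attained.

\begin{theorem}\label{construction}
Every group $G$ admits a metrizable group topology all of whose characters vanish on $G_\omega$.
\end{theorem}

We prove this in Section \ref{sec:proof}. It yields the main theorem of \cite{DS}, which is the equivalence of (a)--(d) below, together with the additional item (e).

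\begin{theorem}\label{main}
The following properties of a group $G$ are equivalent:
\begin{itemize}
\item[(a)] $G$ has a minimally almost periodic group topology;
\item[(b)] $G$ is $\Zar$-connected;
\item[(c)] no proper unconditionally closed subgroup of $G$ has finite index;
\item[(d)] each subgroup $mG$, $m\in\N^+$, is trivial or infinite;
\item[(e)] $G$ has a metrizable minimally almost periodic group topology.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{component} and Lemma \ref{large}, each of (b) and (d) says that $G=G_\omega$. This equality implies (e) by Theorem \ref{construction}. Clearly (e) implies (a), and (a) implies (c) by Proposition \ref{necessary}. Finally, (c) gives $G=G_\omega$, since $G_\omega$ is unconditionally closed and has finite index.
\end{proof}

If $mG$ is finite for some $m\in\N^+$, then $G$ is bounded. So unbounded groups satisfy (d), and Problem \ref{problem} has a positive answer.

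\begin{corollary}
Every unbounded group has a metrizable minimally almost periodic group topology.
\end{corollary}

\begin{remark}
Let $G$ be bounded, of exponent $e>1$. Since $mG=\gcd(m,e)G$, every non-trivial $mG$ contains $(e/p)G$ for some prime $p$ dividing $e$. The dimension of $(e/p)G$ over $\Z/p\Z$ is the leading Ulm--Kaplansky invariant of $G$ at $p$. Hence (d) holds exactly when all these invariants are infinite, which is Gabriyelyan's criterion \cite{G1}.
\end{remark}

\section{Realization of von Neumann kernels}

The second main result of \cite{DS} identifies the subgroups that occur as von Neumann kernels. Its proof there relies on two theorems of Gabriyelyan about bounded subgroups. It can instead be read off from Theorem \ref{construction}, by adding the missing characters to the topology.

\begin{theorem}\label{kernel}
Let $H$ be a subgroup of a group $G$. There is a group topology on $G$ with von Neumann kernel $H$ if and only if $H\subseteq c_\Zar(G)$.
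\end{theorem}

\begin{proof}
Recall that $c_\Zar(G)=G_\omega$. Necessity follows from Proposition \ref{necessary}.

Let $H\subseteq G_\omega$. Take $\tau$ from Theorem \ref{construction}, and let $\mathcal U$ be its filter of neighbourhoods of $0$. Let $\tau_H$ be the coarsest topology that refines $\tau$ and makes continuous every homomorphism $G\to\T$ vanishing on $H$. This is a group topology. Since the homomorphisms $G/H\to\T$ separate points, $n(G,\tau_H)\subseteq H$.

For the reverse inclusion, let $\chi$ be a character of $(G,\tau_H)$. There are $U\in\mathcal U$, a homomorphism $\psi:G\to\T^d$ vanishing on $H$, and an open neighbourhood $V$ of $0$ in $\T^d$ such that
\begin{equation}\label{small}
\|\chi(u)\|\le1/4\quad\text{whenever }u\in U\text{ and }\psi(u)\in V.
\end{equation}
Put $\varphi=(\chi,\psi):G\to\T^{1+d}$ and $K=\bigcap_{W\in\mathcal U}\overline{\varphi(W)}$. Then $K$ is a closed subgroup, since $K-K\subseteq\overline{\varphi(W-W)}$ for all $W\in\mathcal U$. By compactness, every open set containing $K$ contains some $\varphi(W)$. Hence, if a character $\xi$ of $\T^{1+d}$ vanishes on $K$, then $\xi\circ\varphi$ is $\tau$-continuous and so vanishes on $H$. A closed subgroup of a torus is the intersection of the kernels of the characters vanishing on it. Therefore $\varphi(H)\subseteq K\subseteq\overline{\varphi(U)}$.

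For $h\in H$, the point $\varphi(h)=(\chi(h),0)$ also lies in the open set $\T\times V$. It is thus in the closure of $\varphi(U)\cap(\T\times V)$, and \eqref{small} gives $\|\chi(h)\|\le1/4$. The same holds for all multiples of $h$, so $\chi(h)=0$ by \eqref{arc}.
\end{proof}

It remains to prove Theorem \ref{construction}. Section \ref{sec:blocks} provides the finite sets that will be declared small, Section \ref{sec:order} fixes the order in which they are chosen, and Section \ref{sec:proof} builds the topology from them. We fix a group $G$ from now on.

\section{Splitting an element into generic summands}\label{sec:blocks}

\begin{definition}
Let $g\in G$ and $n\in\N^+$. A \emph{$(g,n)$-block} is a set of the form
$$
S=\{jx_i:0\le i\le n,\ |j|\le n^2\},\quad\text{where }x_0,\dots,x_n\in G\text{ and }x_0+\dots+x_n=g.
$$
\end{definition}

Blocks are finite, symmetric and contain $0$.

\begin{lemma}\label{kill}
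If $S$ is a $(g,n)$-block and a homomorphism $\chi:G\to\T$ satisfies $\|\chi(s)\|\le1/4$ for all $s\in S$, then $\|\chi(g)\|\le1/(2n)$.
\end{lemma}

\begin{proof}
By \eqref{arc}, $\|\chi(x_i)\|\le1/(4n^2)$ for each $i$. Hence $\|\chi(g)\|\le(n+1)/(4n^2)\le1/(2n)$.
\end{proof}

\begin{lemma}\label{block}
Let $\kappa$ be an infinite cardinal, $g\in G_\kappa$ and $n\in\N^+$. For every $F\subseteq G$ with $|F|<\kappa$, there is a $(g,n)$-block $S$ such that $\Sigma_n(S)\cap F\subseteq\{0\}$.
\end{lemma}

\begin{proof}
Consider the coset
$$
P=\{(x_0,\dots,x_n)\in(G_\kappa)^{n+1}:x_0+\dots+x_n=g\}.
$$
Let $\Phi$ be the finite set of homomorphisms $\varphi(x)=c_0x_0+\dots+c_nx_n$ whose integer coefficients satisfy $|c_i|\le n^3$ and are \emph{not all non-zero}. Any $n$ coordinates of a point of $P$ can be prescribed freely in $G_\kappa$. So, for $\varphi\in\Phi$,
$$
\varphi(P)=c_0G_\kappa+\dots+c_nG_\kappa.
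$$
As $G_\kappa$ is $\kappa$-large, this set is either $\{0\}$ or of cardinality at least $\kappa$. Applying Lemma \ref{avoid} to the maps of the second kind, we get $x\in P$ such that, for each $\varphi\in\Phi$, either $\varphi(x)=0$ or $\varphi(x)\notin F$.

Let $S$ be the block defined by $x$. A sum of $n$ elements of $S$ involves at most $n$ of the $n+1$ indices, with coefficients of absolute value at most $n^3$. It therefore equals $\varphi(x)$ for some $\varphi\in\Phi$.
\end{proof}

\section{Ordering the generators}\label{sec:order}

Lemma \ref{block} can be applied to $g\in G_\kappa$ as long as fewer than $\kappa$ blocks have been chosen. We now arrange that this is always so.

\begin{lemma}\label{order}
There are a set $X$ generating $G_\omega$ and a well-ordering of $X\times\N^+$ with the following property. For each pair $(g,n)$ there is an infinite cardinal $\kappa$ such that $g\in G_\kappa$ and $(g,n)$ has fewer than $\kappa$ predecessors.
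\end{lemma}

\begin{proof}
If $\kappa=|lG|$ is infinite and $\lambda>\kappa$, then $I_\kappa\subsetneq I_\lambda$. Since $\Z$ has no infinite strictly ascending chain of ideals, only finitely many infinite cardinals have the form $|lG|$. List them as $\kappa_1<\dots<\kappa_r$, take an infinite cardinal $\kappa_{r+1}>|G|$, and put $A_j=G_{\kappa_j}$. We have $I_{\kappa_1}=I_\omega$ and $I_{\kappa_{r+1}}=\Z$, so
$$
G_\omega=A_1\supseteq A_2\supseteq\dots\supseteq A_{r+1}=\{0\}.
$$
For $1\le j\le r$, the index of $A_{j+1}$ in $G$ has the form $|lG|$ and is less than $\kappa_{j+1}$, so it is at most $\kappa_j$. Let $X_j$ consist of one element from each non-zero coset of $A_{j+1}$ in $A_j$. Then $|X_j|\le\kappa_j$, and the disjoint union $X=X_1\cup\dots\cup X_r$ generates $G_\omega$.

Well-order each $X_j\times\N^+$ in order type at most $\kappa_j$, and place these sets one after another in increasing order of $j$. A pair $(g,n)\in X_j\times\N^+$ then has fewer than $\kappa_j$ predecessors, and $g\in G_{\kappa_j}$.
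\end{proof}

\section{The topology: Proof of Theorem \ref{construction}}\label{sec:proof}

Let $T=X\times\N^+$ be well-ordered as in Lemma \ref{order}, and write $t=(g_t,n_t)$ for $t\in T$. We choose $(g_t,n_t)$-blocks $S_t$ by recursion, so that the finite symmetric sets $D_t=\Sigma_{n_t}(S_t)$ satisfy
\begin{equation}\label{independent}
D_t\cap\sum_{s<t}D_s=\{0\}\quad\text{for all }t\in T.
\end{equation}
At step $t$, take the cardinal $\kappa$ given by Lemma \ref{order}. The set $F=\sum_{s<t}D_s$ is finite if $t$ has finitely many predecessors, and otherwise its cardinality is at most their number. In both cases $|F|<\kappa$, so Lemma \ref{block} provides $S_t$.

For $k\ge2$, put
$$
U_k=\sum_{t\in T}\Sigma_{\lfloor n_t/k\rfloor}(S_t).
$$
These sets are symmetric, contain $0$, decrease with $k$, and satisfy $U_{2k}+U_{2k}\subseteq U_k$.

We claim that $\bigcap_kU_k=\{0\}$. Given $g$ in this intersection, write $g=\sum_ta_t$ with $a_t\in\Sigma_{\lfloor n_t/2\rfloor}(S_t)$. Choose $k\ge2$ greater than $n_t$ for each of the finitely many $t$ with $a_t\ne0$, and write $g=\sum_tb_t$ with $b_t\in\Sigma_{\lfloor n_t/k\rfloor}(S_t)$. The differences $a_t-b_t$ lie in $D_t$ and have sum zero. They all vanish, since the last non-zero one would violate \eqref{independent}. But $b_t=0$ whenever $a_t\ne0$, by the choice of $k$. Hence all $a_t$ are zero, and $g=0$.

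The sets $U_k$ thus form a base at $0$ of a Hausdorff group topology on $G$. It is first countable, hence metrizable by the Birkhoff--Kakutani theorem.

Let $\chi$ be a character of this topology, and choose $k$ with $\|\chi(u)\|\le1/4$ for all $u\in U_k$. For $g\in X$ and $n\ge k$, the block $S_{(g,n)}$ is contained in $U_k$, so $\|\chi(g)\|\le1/(2n)$ by Lemma \ref{kill}. Letting $n\to\infty$ gives $\chi(g)=0$. As $X$ generates $G_\omega$, the character $\chi$ vanishes on $G_\omega$. \qed

\begin{remark}
Section \ref{sec:order} is needed only for uncountable groups. If $G$ is countable, one may take $X=G_\omega$, list $X\times\N^+$ in a sequence, and use $\kappa=\omega$ throughout.
\end{remark}

\end{document}
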